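\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wb}{\overline{w}}
\newcommand{\WX}{\langle W,X\rangle}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Worst-case edge probabilities in random bipartite matching:\\ the Nuti--Vondr\'ak conjectures for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

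\begin{abstract}
Let the edges of $K_{n,n}$ appear independently, with probabilities given by a doubly stochastic matrix. In analogy with van der Waerden's problem on permanents, Nuti and Vondr\'ak~\cite{NV} conjectured that the expected size of a maximum matching is smallest when every probability is $1/n$. They made a second conjecture for weighted matchings. We prove both for all sufficiently large $n$, and show that the minimizer is unique. This determines the optimal contention resolution constant of $K_{n,n}$ exactly for these $n$. The proof turns the multi-type variational formula of~\cite{ASY} into an inequality on finite graphs, which is sharp down to the constant-order term of the matching size.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a market with $n$ workers and $n$ jobs, where compatibilities are random and each participant has one compatible partner on average. This expected partner may be concentrated on a few candidates or spread over the whole opposite side. The expected number of edges is $n$ in every case, but the number of matches varies. We ask: \emph{which compatibility probabilities produce the fewest matches?}

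Let $X=[x_{uv}]$ be an $n\times n$ doubly stochastic matrix and $W=[w_{uv}]$ a nonnegative matrix. The random bipartite graph $G(X)$ contains each edge $uv$ independently with probability $x_{uv}$, and this edge has weight $w_{uv}$. Write $\nu(G)$ for the largest weight of a matching in $G$, and set
\[
 f(X,W)\triangleq\E[\nu(G(X))],\qquad \WX\triangleq\sum_{e}w_ex_e .
\]
When all weights are $1$ we write $f(X)$. Let $J_n$ be the matrix with all entries $1/n$, and let $\gamma_n\triangleq f(J_n)/n$. Nuti and Vondr\'ak~\cite[Conjectures~1 and~2]{NV} conjectured that
\begin{equation}\label{eq:conj}
 f(X)\ge f(J_n)\qquad\text{and, more generally,}\qquad f(X,W)\ge\gamma_n\WX .
\end{equation}

Two effects work against each other here. Spreading the probabilities makes degrees more variable and leaves more agents isolated. But it also pools the market, so that spare workers in one part can take spare jobs in another. Among matrices with small entries, neither effect is visible at first order: all of them satisfy $f(X)=(\gamma+o(1))n$, where $\gamma\approx0.544$ is the Karp--Sipser constant~\cite{KS,NV}. Local weak convergence alone therefore cannot decide~\eqref{eq:conj}.

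\paragraph{Contributions.}
We prove both inequalities in~\eqref{eq:conj} for all $n\ge n_0$, together with their equality cases. The constant $n_0$ is absolute. We do not compute it, and we do not settle the conjectures for $n<n_0$.

Our starting point is the method of Ameen, Sentenac and Yu~\cite{ASY}. They express the matching rate of a two-type block model as an optimization problem with one variable per type, and compare designs through pointwise inequalities between objectives. By the Legendre identity used in their appendix, their formula for type proportions $p_i,q_j$ and connection rates $c_{ij}$ can be written as
\begin{equation}\label{eq:asy}
 \min_{A,A'}\ \sum_ip_i\varphi(A_i)+\sum_jq_j\varphi(A'_j)+\sum_{i,j}p_iq_jc_{ij}A_iA'_j,
 \qquad\varphi(A)\triangleq1-A+A\ln A .
\end{equation}
If all mean degrees are $1$, the objective is an average over edges of $\varphi(A)+\varphi(A')+AA'$, whose minimum is $\gamma$. We carry out this edge-by-edge comparison on the finite graph itself. Each pair of a vertex and a weight level becomes a type, and its variable is an actual conditional probability. Cycles now contribute a remainder, which we show has a favorable sign. The resulting bound is sharp to within $o(1)$ at $J_n$, and it confines any counterexample to a neighborhood of a uniform matrix. Exact local arguments then rule out such counterexamples.

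\paragraph{Organization.}
Section~\ref{sec:results} states the results and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:value} estimates the matching value, and Section~\ref{sec:extremal} deduces the conjectures for large $n$. The appendices contain a table of notation and the proofs of the supporting lemmas.

\subsection{Main Results}\label{sec:results}

Let $\lambda=0.567143\ldots$ be the solution of $\lambda=e^{-\lambda}$, and define
\[
 \gamma\triangleq2-2\lambda-\lambda^2,\qquad
 s\triangleq\frac{\lambda}{1-\lambda^2},\qquad
 \kappa\triangleq\frac{\lambda^2}{2}+\lambda\Big(\lambda-\frac12\Big)s=0.1926\ldots
\]
We use $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix.

\subsubsection{Matching value up to constant order}

We regard rows and columns as the $2n$ vertices and write $x_{uv}=x_{vu}$, $w_{uv}=w_{vu}$. For a vertex $v$, let
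\[
 \sigma_v\triangleq\sum_px_{vp}^2,\qquad
 \wb_v\triangleq\sum_px_{vp}w_{vp},\qquad
 \eta_v\triangleq\frac12\sum_{p,q}x_{vp}x_{vq}|w_{vp}-w_{vq}| .
\]
Thus $\sigma_v\ge1/n$ measures how concentrated the probabilities at $v$ are, and $\eta_v$ measures how much the weights at $v$ vary.

\begin{theorem}[Lower bound with remainder]\label{thm:lower}
There is an absolute constant $c_1>0$ such that the following hold.
\begin{enumerate}
\item[\textup{(i)}] For all $n$, $X$ and $W$,
\[
 f(X,W)\ge\gamma\WX+c_1\sum_v(\eta_v+\sigma_v\wb_v).
\]
\item[\textup{(ii)}] Along any sequence with $n\to\infty$, $\WX=n$ and $f(X,W)\le\gamma n+O(1)$,
\[
 f(X,W)\ge\gamma n+\kappa+c_1\sum_v\Big(\eta_v+\Big(\sigma_v-\frac1n\Big)\wb_v\Big)-o(1).
\]
\end{enumerate}
\end{theorem}

\noindent\textit{Proof Sketch.}
We first lower each edge probability to $1-e^{-x_e}$. The optimal weight is an exact sum of vertex terms, whose expectations can be computed after conditioning on the rest of the graph. We add a two-variable inequality for each edge and obtain a nonnegative remainder at every vertex. Part of this remainder counts pairs of neighbors that compete with each other, and it contributes at least $\lambda(\lambda-\frac12)s-o(1)$. Restoring the edge probabilities contributes at least $\lambda^2/2-o(1)$.\hfill$\square$

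\medskip
The uniform matrix attains the constant $\kappa$.

\begin{theorem}[The uniform matrix]\label{thm:uniform}
We have $f(J_n)=\gamma n+\kappa+o(1)$. Moreover, $\gamma_{n+1}<\gamma_n$ for all sufficiently large $n$.
\end{theorem}

\subsubsection{Extremality of the uniform matrix}

The next two theorems are the main results of the paper.

\begin{theorem}[First conjecture, for large $n$]\label{thm:unweighted}
There are $c>0$ and $n_0$ such that, for $n\ge n_0$, every $n\times n$ doubly stochastic matrix $X$ satisfies
\[
 f(X)\ge f(J_n)+c\,\|X-J_n\|^2 .
\]
\end{theorem}

\begin{theorem}[Second conjecture, for large $n$]\label{thm:weighted}
There is $n_0$ such that, for $n\ge n_0$, every $n\times n$ doubly stochastic matrix $X$ and every $W\ge0$ satisfy
\[
 f(X,W)\ge\gamma_n\WX .
\]
If $\WX>0$, equality holds only when $X=J_n$ and $W$ is constant.
\end{theorem}

The inequality extends to doubly substochastic $X$. Choose a doubly stochastic $X'\ge X$ and put $w'_e=w_ex_e/x'_e$, with $0/0=0$. Thinning an optimal matching of $G(X')$ gives
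\begin{equation}\label{eq:thin}
 f(X,W)\ge f(X',W'),\qquad\langle W',X'\rangle=\WX .
\end{equation}
A \emph{$c$-balanced contention resolution scheme} for $X$ selects a matching of $G(X)$ that contains each edge $e$ with probability at least $cx_e$. By linear programming duality, one exists if and only if $f(X,W)\ge c\WX$ for all $W\ge0$~\cite{CVZ}.

\begin{corollary}
For $n\ge n_0$, the largest $c$ such that every fractional matching of $K_{n,n}$ has a $c$-balanced contention resolution scheme is exactly $\gamma_n=\gamma+\kappa/n+o(1/n)$.
\end{corollary}

\begin{remark}
In~\cite{NV} it is proved that $f(X,W)\ge0.509\WX$ always, and that $f(X,W)\ge(\gamma-o(1))\WX$ as the largest entry of $X$ tends to $0$. A bound with the constant $\gamma$, even without an error term, does not identify the minimizer. By Theorem~\ref{thm:uniform}, two disjoint copies of $J_{n/2}$ exceed $f(J_n)$ by only $\kappa+o(1)$. The weighted problem has closer competitors still, such as $J_{n-1}$ together with one edge of weight zero. This is why we need the monotonicity in Theorem~\ref{thm:uniform}.
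\end{remark}

\subsection{Related Literature}\label{sec:related}

\paragraph{Contention resolution.}
Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} developed contention resolution schemes and related them to the correlation gap. For bipartite matchings, lower bounds were obtained by Guruganesh and Lee~\cite{GL}, by Bruggmann and Zenklusen~\cite{BZ}, whose constant $0.476$ is optimal for monotone schemes, and by Nuti and Vondr\'ak~\cite{NV}. The last of these is the closest earlier work. Online versions are studied in~\cite{MMG,ANN}.

\paragraph{Matchings in sparse random graphs.}
The constant $\gamma$ goes back to Karp and Sipser~\cite{KS}. Bordenave, Lelarge and Salez~\cite{BLS} obtained a variational formula for graphs with a Galton--Watson limit, and~\cite{ASY} extended it to two types on each side. Our proofs follow the comparison method of~\cite{ASY}, but they do not use the limit formula~\eqref{eq:asy}, whose $o(n)$ error is too large for us. The offers of Definition~\ref{def:cavity} are the usual cavity variables for weighted matching~\cite{Aldous,GNS}. Our moment estimates compare an indicator with its conditional expectation, as in Chatterjee's form of Stein's method~\cite{Chatterjee}.

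\paragraph{Permanents and exchange inequalities.}
The permanent of $X$ is the expected number of perfect matchings in $G(X)$. Egorychev~\cite{Egorychev} and Falikman~\cite{Falikman} proved that $J_n$ minimizes it, and we take the device of averaging two columns from that literature. Lemma~\ref{lem:exchange} is classical. Its first inequality is Shapley's substitutes property~\cite{Shapley}, and its second is a case of valuated matroid exchange~\cite{DW}.

\section{Analysis for the matching value}\label{sec:value}

\paragraph{Proof strategy.}
We state a finite counterpart of~\eqref{eq:asy} as Proposition~\ref{prop:finite}, derive Theorem~\ref{thm:lower} from it, and then prove it. Theorem~\ref{thm:uniform} follows from the same vertex decomposition and a moment estimate. All lemmas of this section are proved in Appendix~\ref{app:value}.

\paragraph{Notation.}
All graphs are bipartite. A vertex is \emph{free} if some matching of maximum cardinality misses it; this notion ignores weights. If $u$ is free in $G$, its \emph{class} $K_u$ consists of $u$ and the vertices on its side that are free in $G$ but not in $G-u$. Otherwise $K_u=\emptyset$. We write $x_v(U)=\sum_{u\in U}x_{vu}$. Jensen's inequality gives
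\begin{equation}\label{eq:jensen}
 \sum_px_{vp}|w_{vp}-\wb_v|\le2\eta_v .
\end{equation}
Asymptotic statements are made along arbitrary sequences with $n\to\infty$. They are therefore uniform over the objects that satisfy their hypotheses.

\begin{lemma}[Exchange]\label{lem:exchange}
For distinct vertices $p,q$ on one side of a weighted graph $G$, let
\[
 \rho(p,q)\triangleq\nu(G-p)+\nu(G-q)-\nu(G)-\nu(G-p-q),
\]
and let $\rho(p,p)\triangleq\infty$. Then $\rho\ge0$ and $\rho(p,p')\ge\min\{\rho(p,q),\rho(p',q)\}$.
\end{lemma}

\begin{lemma}[Classes]\label{lem:classes}
\begin{enumerate}
\item[\textup{(a)}] The classes partition the free vertices. On the side of $u$, the free vertices of $G-u$ are those of $G$ outside $K_u$.
\item[\textup{(b)}] A vertex $u$ is free if and only if none of its neighbors is free in $G-u$. If its neighborhood meets exactly one class of $G-u$, call that class $L_u$; otherwise let $L_u=\emptyset$. On the side opposite to $u$, the free vertices of $G$ are those of $G-u$ outside $L_u$.
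\item[\textup{(c)}] Adding an edge $uv$ raises the matching number if and only if $u$ and $v$ are free. In that case only vertices of $K_u\cup K_v$ can cease to be free. Otherwise none can.
\end{enumerate}
\end{lemma}

Let $v_0,v_1,\ldots$ be the random walk with transition probabilities $x_{uv}$, for which the uniform distribution is stationary. Write $\E_v$ for its expectation when $v_0=v$, and set
\[
 \tau_v\triangleq\sum_{i\ge0}2^{-i}\,\E_v[\sigma_{v_i}].
\]
A random graph is \emph{admissible} for $X$ if its edges appear independently with probabilities in $[x_e-x_e^2,\,x_e]$, after which at most three prescribed vertices are deleted. In such a graph, the expected number of paths of length $i$ from $v$ with a given property is at most the probability that $(v_0,\ldots,v_i)$ has that property. We call this the \emph{path bound}. Let $\cT$ be the Galton--Watson tree with root $o$ and Poisson$(1)$ offspring. It is almost surely finite.

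\begin{lemma}[Local limit]\label{lem:local}
In an admissible graph, let $u\ne u'$ be vertices with $\tau_u,\tau_{u'}\to0$. Their components are disjoint with probability $1-o(1)$, and converge in law to two independent copies of $\cT$. In $\cT$ we have $\P(o\text{ is free})=\lambda$ and $\E|K_o|=s$. If $v$ is any vertex, possibly deleted, with $\tau_v\to0$, then $\sum_px_{vp}\one\{p\text{ is free}\}\to\lambda$ in probability.
\end{lemma}

\begin{lemma}[Class sizes]\label{lem:ui}
If $\|X-J_n\|\to0$ and $u$ is a vertex of an admissible graph, then $|K_u|$ is uniformly integrable. Hence $\E[Y|K_u|]\to ys$ whenever $Y$ is uniformly bounded and tends in probability to a constant $y$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

By continuity in $W$, we may assume that the weights are positive and linearly independent over $\mathbb{Q}$. In the \emph{Poisson model}, each edge $e$ appears with probability $1-e^{-x_e}$. Let $f^{\mathrm P}(X,W)$ be the expected optimal weight in this model.

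\begin{definition}[Cavity variables]\label{def:cavity}
Fix a vertex $v$ and the graph $G-v$. The \emph{offer} of a vertex $q$ on the opposite side is
\[
 \omega_q\triangleq w_{vq}+\nu(G-v-q)-\nu(G-v)\le w_{vq}.
\]
The offers are distinct. Cut $[0,1]$ into intervals of lengths $x_{vq}$, in increasing order of $\omega_q$. For points $t,t'$ in the intervals of $q,q'$, write $\omega_t=\omega_q$, $w_t=w_{vq}$ and $\rho(t,t')=\rho(q,q')$, with $\rho$ computed in $G-v$.

At a level $r>0$, we say that $t$ \emph{spoils} $t'$ if $r<\omega_{t'}\le r+\rho(t,t')$. Let $i_t$ be the measure of the points $t'>t$ that $t$ spoils, and let $j_t$ be the measure of the points $t'<t$ that it spoils. Set
\[
 d\triangleq|\{t:w_t>r\}|,\quad\Lambda\triangleq|\{t:\omega_t>r\}|,\quad A\triangleq e^{-\Lambda},\quad Y_t\triangleq Ae^{j_t}.
\]
Note that $i_t+j_t\le\Lambda\le d\le1$, and that $j_t=0$ when $\omega_t\le r$.
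\end{definition}

Part (a) of the next lemma replaces the inequality $\varphi(A)+\varphi(A')+AA'\ge\gamma$.

\begin{lemma}[Test functions]\label{lem:test}
There are $C^1$ functions $g,h$ on $[1/e,1]$ and a constant $c_0>0$ with the following properties, where $m\triangleq h-g$, $T(A)\triangleq A(\frac12-m'(A))$ and $\Lambda=-\ln A$.
\begin{enumerate}
\item[\textup{(a)}] $A'g(A)+Ag(A')\ge h(A)+h(A')$ for all $A,A'$.
\item[\textup{(b)}] $T$ is positive and increasing, $T(A)\le A\min\{m'(A),h'(A)\}$, and $m'(\lambda)=\lambda/2$.
\item[\textup{(c)}] The following functions are nonnegative, and $S_0+S_1\ge c_0$:
\begin{align*}
 S_0(A)&\triangleq1-A-\tfrac12\Lambda A-\Lambda g(A)-\Lambda T(A),\\
 S_1(A)&\triangleq1-A-\tfrac12\Lambda A-\Lambda g(A)+h(A)-\tfrac12\gamma .
\end{align*}
\end{enumerate}
\end{lemma}

Integrating (b) along $z\mapsto Ye^z$ shows that, for $1/e\le Y\le Ye^i\le1$,
\begin{equation}\label{eq:gain}
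 m(Ye^i)-m(Y)\ge T(Y)\,i,\qquad h(Ye^i)-h(Y)\ge T(Y)\,i .
\end{equation}
In particular, the following quantity has a nonnegative integrand:
\[
 \Gamma_v(r)\triangleq\int_{\omega_t>r}\big[m(Y_te^{i_t})-m(Y_t)-T(Y_t)\,i_t\big]\dd t .
\]

\begin{proposition}[Finite variational inequality]\label{prop:finite}
In the Poisson model,
\[
 f^{\mathrm P}(X,W)\ge\gamma\WX+c_0\sum_v\eta_v+\sum_v\E\int_0^\infty\Gamma_v(r)\dd r .
\]
\end{proposition}

The proof is given in Section~\ref{sec:finite}.

\paragraph{Part (i).}
Let $\E_\theta$ refer to the edge probabilities $(1-\theta)(1-e^{-x_e})+\theta x_e$. Then
\begin{equation}\label{eq:bonus}
 f(X,W)-f^{\mathrm P}(X,W)=\sum_e(x_e-1+e^{-x_e})\int_0^1\E_\theta[\nu(G+e)-\nu(G-e)]\dd\theta .
\end{equation}
For $\theta\le\frac12$, an edge with parameter $x$ is absent with probability at least $\frac12(e^{-x}+1-x)\ge e^{-2x}$. So with probability at least $e^{-4}$, no other edge touches $e$. Since $x-1+e^{-x}\ge x^2/3$, the term of $e$ in~\eqref{eq:bonus} is at least $c'x_e^2w_e$, where $c'=e^{-4}/6$. Put $Z\triangleq\sum_ex_e^2w_e$. By~\eqref{eq:jensen},
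\begin{equation}\label{eq:Z}
 \Big|\sum_v\sigma_v\wb_v-2Z\Big|\le2\sum_v\eta_v .
\end{equation}
Part (i) follows with $c_1=\min\{c_0/3,\,c'/2\}$.

\paragraph{Part (ii): most of the weight lies at good vertices.}
We have $\sum_v\wb_v=2n$, and part (i) gives $\sum_v(\eta_v+\sigma_v\wb_v)=O(1)$. Define
\[
 \delta_v\triangleq\tau_v+\sum_{i\ge0}2^{-i}\,\E_v\big|w_{v_iv_{i+1}}/\wb_v-1\big| .
\]
By stationarity, \eqref{eq:jensen} and the triangle inequality, both $\sum_v\E_v|w_{v_iv_{i+1}}-\wb_v|$ and $\sum_v\E_v|\wb_{v_i}-\wb_v|$ are $O(i+1)$. Since $\sigma_{v_i}\le1$, so is $\sum_v\wb_v\E_v[\sigma_{v_i}]$. Hence $\sum_v\wb_v\delta_v=O(1)$.

Call $v$ \emph{good} if $\delta_v\le n^{-1/2}$. The sum of $\wb_v$ over the other vertices is $O(\sqrt n)$. Call a weight \emph{$v$-typical} if it lies within $n^{-1/4}\wb_v$ of $\wb_v$. Suppose $v$ is good, and consider a ball of fixed radius around $v$ or around a vertex $p$ drawn with probability $x_{vp}$. By the path bound and Markov's inequality, with probability $1-o(1)$ all edges in this ball have $v$-typical weights and all its vertices have $\tau\le n^{-1/4}$. The weight $w_{vp}$ is also $v$-typical with probability $1-o(1)$.

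\paragraph{Part (ii): the remainder $\Gamma_v$.}
Fix an integer $M>2$. Let $v$ be good and let $1/M\le r/\wb_v\le1-1/M$. Call a component of $G-v$ \emph{tame} if it has at most $M$ vertices, each with $\tau\le n^{-1/4}$, and all its weights are $v$-typical. Let $U$ be the set of vertices $p$ opposite to $v$ that lie in tame components and have $v$-typical $w_{vp}$.

On each subgraph of a tame component, $\nu/\wb_v$ is within $o(1)$ of the matching number. So for large $n$, a vertex $p\in U$ has $\omega_p>r$ exactly when it is free in $G-v$. Moreover, points belonging to vertices of $U$ in one class spoil each other. The first observation holds with any fixed size bound in place of $M$, so Lemma~\ref{lem:local} gives $\Lambda\to\lambda$ in probability. Since $\rho$ vanishes between different components, points belonging to $U$ have $i_t+j_t\le M\sqrt{\sigma_v}=o(1)$.

We have $\lambda m'(\lambda)-T(\lambda)=\lambda(\lambda-\frac12)>0$. Therefore, with probability $1-o(1)$,
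\[
 \Gamma_v(r)\ge\big(\lambda(\lambda-\tfrac12)-o(1)\big)\cdot\frac12\sum_Kx_v(K\cap U)^2 ,
\]
where $K$ runs over the classes opposite to $v$ in tame components. Now use
\[
 x_v(K\cap U)^2\ge\frac2n\,x_v(K\cap U)|K|-\frac{|K|^2}{n^2},
\]
and put $s_M\triangleq\E[|K_o|\one\{|\cT|\le M\}]$. The sum $\sum_Kx_v(K\cap U)|K|$ is at most $M$, and by Lemma~\ref{lem:local} its mean is $s_M+o(1)$. Applying that lemma to each vertex with $\tau\le n^{-1/4}$ gives $\E\sum_K|K|^2\le(s_M+o(1))n$. Hence $\E\Gamma_v(r)\ge(\lambda(\lambda-\frac12)s_M-o(1))/(2n)$. Integrate over $r$, sum over good $v$, and let $M\to\infty$. This gives
\begin{equation}\label{eq:Gamma}
 \sum_v\E\int_0^\infty\Gamma_v(r)\dd r\ge\lambda(\lambda-\tfrac12)s-o(1).
\end{equation}

\paragraph{Part (ii): restoring the edge probabilities.}
Call $e=uv$ good if $u$ and $v$ are good and $w_e$ is both $u$-typical and $v$-typical. Then $x_e=o(1)$. By Lemma~\ref{lem:local}, with probability $\lambda^2-o(1)$ the endpoints are free in two disjoint components of $G-e$ and adding $e$ gains $(1-o(1))w_e$. The term of $e$ in~\eqref{eq:bonus} is thus at least $(\lambda^2/2-o(1))x_e^2w_e$.

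Let $\beta_v$ be the sum of $x_e$ over the edges at $v$ that are not good. Failures of the conditions at $v$ contribute $O(n^{3/4})$ to $\sum_v\wb_v\beta_v$. So do failures at the other endpoint, because $\sum_{uv}x_{uv}|\wb_u-\wb_v|=O(1)$. By Cauchy--Schwarz, the good edges contribute at least
\[
 (1-o(1))\cdot\frac12\sum_v\wb_v\frac{(1-\beta_v)^2}{n}=1-o(1)
\]
to $Z$. Since $Z=O(1)$, the right side of~\eqref{eq:bonus} is at least $\lambda^2/2+c'(Z-1)-o(1)$. Adding Proposition~\ref{prop:finite} and~\eqref{eq:Gamma},
\[
 f(X,W)\ge\gamma n+\kappa+c_0\sum_v\eta_v+c'(Z-1)-o(1).
\]
Part (ii) now follows from~\eqref{eq:Z} and $Z\ge1-o(1)$.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}

The proof combines one identity with two inequalities.

\paragraph{A vertex decomposition.}
Fix an optimal matching and let $B_v\triangleq\nu(G)-\nu(G-v)$. If $v$ is matched to $q$, let $C_v\triangleq\nu(G-q)-\nu(G-q-v)$. If $v$ is unmatched, then $B_v=0$ and we let $C_v\triangleq0$. Each matched edge satisfies $w_{uv}=B_u+C_v=B_v+C_u$, so
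\begin{equation}\label{eq:decomp}
 \nu(G)=\frac12\sum_v(B_v+C_v).
\end{equation}
Condition on $G-v$, and generate the edges at $v$ from a unit-rate Poisson process on $[0,1]$: an edge is present when its interval contains a point. Then $B_v>r$ exactly when the highest point $t$ has $\omega_t>r$, and in that case $v$ is matched to the corresponding vertex. We then have $C_v\le r$ exactly when every lower point with offer above $r$ is spoiled by $t$. Given a point at $t$, these conditions say that a set of measure $\Lambda-j_t$ contains no point. Also $C_v\le B_v$, because $\rho\ge0$. Hence
\begin{equation}\label{eq:one}
 f^{\mathrm P}(X,W)=\sum_v\E\int_0^\infty\Big[1-A-\frac12\int_{\omega_t>r}Y_t\dd t\Big]\dd r .
\end{equation}

\paragraph{An inequality along edges.}
Fix $e=uv$ and let $H=G-u-v$. Define
\[
 A_v^u(r)\triangleq\P\big(\nu(G-u)-\nu(H)\le r\mid H\big),
\]
and define $A_u^v$ symmetrically. The offer of $p\ne u$ to $v$ in $G-u$ is $\omega_p-\rho(p,u)$. So $A_v^u(r)=Y_te^{i_t}$ for $t$ in the interval of $u$. The offer of $u$ to $v$ is $\omega_u=w_e-(\nu(G-v)-\nu(H))$. Conditioning on $H$ therefore gives
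\[
 \E\int_0^\infty\one\{\omega_u>r\}\,g(A_v^u(r))\dd r=\E\int_0^{w_e}A_u^v(w_e-r)\,g(A_v^u(r))\dd r .
\]
Add the same identity with $u$ and $v$ exchanged, substituting $r\mapsto w_e-r$ in it. By Lemma~\ref{lem:test}(a), the total is at least $\E\int_0^{w_e}[h(A_v^u(r))+h(A_u^v(r))]\dd r$. Multiplying by $x_e$ and summing over edges,
\begin{equation}\label{eq:two}
 0\ge\sum_v\E\int_0^\infty\Big[\int_{w_t>r}h(Y_te^{i_t})\dd t-\int_{\omega_t>r}g(Y_te^{i_t})\dd t\Big]\dd r .
\end{equation}

\paragraph{An inequality between levels.}
We claim that, for each $v$ and each realization of $G-v$,
\begin{equation}\label{eq:three}
 0\ge\int_0^\infty\!\!\int_0^1\Big[\int_0^{j_t}T(Ae^z)\dd z-T(Y_t)\,i_t\Big]\dd t\dd r .
\end{equation}
Suppose that $t$ spoils $t'$ and $t''$, where $t''<t'<t$. Lemma~\ref{lem:exchange} gives $\rho(t',t'')\ge\omega_{t''}-r$, so $t'$ spoils $t''$. Thus $j_{t'}$ is at least the measure of the points below $t'$ that $t$ spoils. Since $T$ is increasing,
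\[
 \int_0^{j_t}T(Ae^z)\dd z\le\int_0^tT(Y_{t'})\,\one\{t\text{ spoils }t'\}\dd t' .
\]
Now fix $t'<t$. If $t$ spoils $t'$ at level $r$, then $t'$ spoils $t$ at level $r+\omega_t-\omega_{t'}\ge r$. Moreover, $Y_{t'}$ is nondecreasing in the level, because
\[
 -\ln Y_{t'}=|\{t''>t':\omega_{t''}>r\}|+|\{t''<t':\omega_{t''}-\rho(t',t'')>r\}| .
\]
It follows that
\[
 \int_0^\infty T(Y_{t'})\one\{t\text{ spoils }t'\}\dd r\le\int_0^\infty T(Y_{t'})\one\{t'\text{ spoils }t\}\dd r .
\]
Integrating over $t'<t$ proves~\eqref{eq:three}.

\paragraph{Combining the three.}
Add~\eqref{eq:one}, \eqref{eq:two}, and the expectation of~\eqref{eq:three} summed over $v$. We collect the contribution of each point $t$ at a given vertex and level. By the definition of $T$,
\[
 \int_0^{j_t}T(Ae^z)\dd z=\tfrac12(Y_t-A)-m(Y_t)+m(A).
\]
\begin{itemize}
\item A point with $\omega_t>r$ contributes $m(A)-A/2$ plus the integrand of $\Gamma_v(r)$.
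\item A point with $\omega_t\le r<w_t$ contributes $h(Ae^{i_t})-T(A)i_t\ge h(A)$, by~\eqref{eq:gain}.
\item A point with $w_t\le r$ contributes $-T(A)i_t\ge-\Lambda T(A)$.
\end{itemize}
These sets have measures $\Lambda$, $d-\Lambda$ and $1-d$. Including the term $1-A$, the total is at least
\[
 \tfrac12\gamma d+dS_1(A)+(1-d)S_0(A)+\Gamma_v(r)\ \ge\ \tfrac12\gamma d+c_0\,d(1-d)+\Gamma_v(r).
\]
Finally, $\int_0^\infty d\dd r=\wb_v$, $\int_0^\infty d(1-d)\dd r=\eta_v$ and $\sum_v\wb_v=2\WX$.\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

All weights are now $1$. We say that a graph has \emph{rate} $x$ if each edge appears with probability $1-e^{-x}$. Thus $G(J_n)$ has rate $x_n\triangleq-\ln(1-1/n)$. Let $N_1$ and $N_2$ be the numbers of free rows and free columns.

\begin{lemma}[Moments]\label{lem:moments}
Consider a graph of rate $x$ that is admissible for $J_n$, with at most one deleted vertex. Let $\xi_i\triangleq xN_i-\lambda$. Then, for $i=1,2$,
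\[
 \E|\xi_i|^3=o(1/n),\qquad\E[\xi_1\xi_2+\lambda\xi_i^2]\ge(\lambda^2s-o(1))/n .
\]
\end{lemma}

\paragraph{The constant term.}
Let $x=x_n$ and fix a column $v$. In $G-v$, put $\Lambda=xN_1$ and $A=e^{-\Lambda}$, and write $k=x|K|$ for a class $K$ of rows. Identity~\eqref{eq:decomp} holds for any maximum matching. By Lemma~\ref{lem:classes}, $B_v$ indicates that $v$ has neighbors in at least one class, and $C_v$ that it has neighbors in at least two. Hence
\[
 \gamma_n=\E\Big[2-2A-A\sum_K(e^k-1)\Big].
\]
A row $u$ is free in $G-v$ with probability $\E e^{-xN_2(G-u-v)}$. By symmetry between the sides, this equals $\E e^{-xN_1(G-u-v)}=\E[Ae^{x|K_u|}]$. Summing over $u$ and multiplying by $x$,
\[
 0=\E\Big[-\Lambda+nxA+A\sum_Kk(e^k-1)\Big].
\]
Add $\lambda$ times this identity to the previous one. The result is
\[
 \gamma_n=\gamma+2\,\E\psi(A)+\lambda(nx-1)\,\E A+\E\Big[A\sum_K\big(\lambda k(e^k-1)-(e^k-1-k)\big)\Big],
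\]
where
\begin{equation}\label{eq:psi}
 \psi(A)\triangleq1-A-\frac{\Lambda A}{2}-\frac{\lambda\Lambda}{2}+\frac{\lambda A}{2}-\frac\gamma2=\frac{A+\lambda}{2}\ln\frac A\lambda-(A-\lambda).
\end{equation}
Since $\psi(A)=O(|\Lambda-\lambda|^3)$, Lemma~\ref{lem:moments} gives $\E\psi(A)=o(1/n)$. The next term is $(\lambda^2/2+o(1))/n$. The last sum equals $x^2\sum_u|K_u|\,(\lambda-\frac12+O(x|K_u|))$, so by Lemma~\ref{lem:ui} the last term is $(\lambda(\lambda-\frac12)s+o(1))/n$. Thus $\gamma_n=\gamma+(\kappa+o(1))/n$.

\paragraph{Monotonicity.}
Let $H$ be the $n\times n$ graph of rate $x=x_{n+1}=\ln(1+1/n)$, and put $\Lambda_i=xN_i(H)$. We obtain $G(J_{n+1})$ from $H$ by adding a row $u$ and then a column. With $K_u$ taken in $H+u$, Lemmas~\ref{lem:classes} and~\ref{lem:ui} give
\begin{equation}\label{eq:up}
 f(J_{n+1})-\E\nu(H)=\E\big[2-e^{-\Lambda_2}-e^{-\Lambda_1-x|K_u|}\big]\le\E\big[2-e^{-\Lambda_1}-e^{-\Lambda_2}\big]+\frac{\lambda s+o(1)}{n}.
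\end{equation}
We obtain $G(J_n)$ from $H$ by raising the rate by $\Delta=x_n-x_{n+1}=n^{-2}+O(n^{-4})$. By Lemma~\ref{lem:classes}(c), the derivative of $\E\nu$ with respect to the rate is $\E[N_1N_2]$, and its second derivative is at least
\[
 -\E\Big[N_2^2\sum_{u\text{ row}}|K_u|+N_1^2\sum_{v\text{ column}}|K_v|\Big]=-(2\lambda^2s+o(1))n^3 .
\]
Since $\Delta/x^2=1+1/n+O(n^{-2})$, Taylor's formula gives
\begin{equation}\label{eq:down}
 f(J_n)-\E\nu(H)\ge\E[\Lambda_1\Lambda_2]+\frac{\lambda^2-\lambda^2s-o(1)}{n}.
\end{equation}
Expanding at $(\lambda,\lambda)$ and applying Lemma~\ref{lem:moments},
\[
 \E\big[2-e^{-\Lambda_1}-e^{-\Lambda_2}-\Lambda_1\Lambda_2\big]=\gamma-\E\Big[\xi_1\xi_2+\frac\lambda2(\xi_1^2+\xi_2^2)\Big]+o(1/n)\le\gamma-\frac{\lambda^2s-o(1)}{n}.
\]
Subtracting~\eqref{eq:down} from~\eqref{eq:up} now gives $f(J_{n+1})-f(J_n)\le\gamma+(\lambda s-\lambda^2+o(1))/n$. Since $\lambda s-\lambda^2<0.153<\kappa$, this is less than $\gamma_n$ for large $n$. Equivalently, $\gamma_{n+1}<\gamma_n$.\qed

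\section{Analysis for the extremality of the uniform matrix}\label{sec:extremal}

The estimates so far leave an additive error $o(1)$. We remove it with two local comparisons, whose errors are small relative to the perturbation. The lemmas of this section are proved in Appendix~\ref{app:extremal}.

\subsection{Analysis for unit weights}

\begin{proposition}[Averaging two columns]\label{prop:average}
There is $\varepsilon>0$ such that the following holds for large $n$. If $\|X-J_n\|\le\varepsilon$, then replacing two columns $y,z$ of $X$ by their average lowers $f(X)$ by at least $\|y-z\|^2/60$.
\end{proposition}

\subsubsection{Proof of Theorem~\ref{thm:unweighted}}

Averaging two columns lowers $\|X-J_n\|^2$ by $\|y-z\|^2/2$. By Proposition~\ref{prop:average}, a minimizer of $f(X)-\|X-J_n\|^2/40$ over the doubly stochastic matrices with $\|X-J_n\|\le\varepsilon$ has all its columns equal. It is therefore $J_n$, and
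\begin{equation}\label{eq:localmin}
 f(X)\ge f(J_n)+\|X-J_n\|^2/40\qquad\text{whenever }\|X-J_n\|\le\varepsilon .
\end{equation}
If the theorem fails, there is a sequence with $n\to\infty$, $X\ne J_n$ and $f(X)\le f(J_n)+o(1)\|X-J_n\|^2$. Note that $\sum_v(\sigma_v-1/n)=2\|X-J_n\|^2$. Theorems~\ref{thm:lower}(i) and~\ref{thm:uniform} show that $\|X-J_n\|$ is bounded. Theorem~\ref{thm:lower}(ii) then shows that it tends to $0$, which contradicts~\eqref{eq:localmin}.\qed

\subsubsection{Proof of Proposition~\ref{prop:average}}

It suffices to treat a sequence with $\|X-J_n\|\to0$, so that $x_{\max}\triangleq\max_ex_e\to0$. Let $D=y-z$. Let $H$ be $G(X)$ with the two columns deleted, and let $F$ be its set of free rows.

\begin{lemma}[Fluctuations of the free set]\label{lem:variance}
For every vector $D$ on the rows with $\sum_uD_u=0$,
\[
 \E\Big(\sum_{u\in F}D_u\Big)^2\le\big((1-\lambda)s+o(1)\big)\|D\|^2 .
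\]
\end{lemma}

For a set $U$ of rows, define
\[
 a_U=\prod_{u\in U}(1-y_u),\quad b_U=\prod_{u\in U}(1-z_u),\quad\mu_U=\prod_{u\in U}\Big(1-\frac{y_u+z_u}{2}\Big),\quad\theta_U=\sqrt{a_Ub_U}.
\]
Then
\begin{equation}\label{eq:amgm}
 (\theta_U/\mu_U)^2=\prod_{u\in U}\Big(1-\frac{D_u^2}{(2-y_u-z_u)^2}\Big)\le1 .
\end{equation}
By Lemma~\ref{lem:classes}(b), each of the two columns adds one to the matching number if it has a neighbor in $F$. The only exception is when both meet a single common class and no other, in which case they add one in total. Their expected contribution given $H$ is thus
\[
 2-a_F-b_F-\sum_{K\subseteq F}\theta_{F\setminus K}^2(1-a_K)(1-b_K),
\]
where $K$ runs over classes. After averaging, each of $a,b,\theta$ is replaced by $\mu$. Using $a_U+b_U=2\theta_U+(\sqrt{a_U}-\sqrt{b_U})^2$ and $\theta_F\le\theta_{F\setminus K}\le\mu_{F\setminus K}$, the decrease is at least
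\begin{equation}\label{eq:four}
 2(\mu_F-\theta_F)+\theta_F^2\sum_K(\sqrt{a_K}-\sqrt{b_K})^2-(\sqrt{a_F}-\sqrt{b_F})^2-\sum_K\big[(1-\theta_K)^2-(1-\mu_K)^2\big].
\end{equation}
Both $\mu_F$ and $\theta_F$ tend to $\lambda$ in probability, by Lemma~\ref{lem:local}. We bound the means of the four terms.
\begin{itemize}
\item By~\eqref{eq:amgm}, the first term is at least $(\frac14-o(1))\mu_F\sum_{u\in F}D_u^2$. Its mean is at least $\frac14(\lambda^2-o(1))\|D\|^2$.
\item An isolated row $u$ forms a class and contributes at least $\theta_F^2D_u^2/4$ to the second term. So its mean is at least $\frac14(\lambda^2/e-o(1))\|D\|^2$.
\item We have $(\sqrt{a_F}-\sqrt{b_F})^2\le\frac14\ln^2(b_F/a_F)$. The logarithm differs from $\sum_{u\in F}D_u$ by $O(\sum_u|D_u|(y_u+z_u))=o(\|D\|)$. By Lemma~\ref{lem:variance}, the mean loss is at most $\frac14((1-\lambda)s+o(1))\|D\|^2$.
\item The summand in the last term is at most $2(1-\theta_K)(\mu_K-\theta_K)\le2x_{\max}|K|\sum_{u\in K}D_u^2$. By Lemma~\ref{lem:ui}, the mean loss is $o(\|D\|^2)$.
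\end{itemize}
Since $\frac14(\lambda^2+\lambda^2/e-(1-\lambda)s)>0.019>1/60$, the mean of~\eqref{eq:four} is eventually at least $\|D\|^2/60$.\qed

\subsection{Analysis for general weights}

The first lemma says that, near $J_n$, variation in the weights increases the value. It allows random weights, which we need for substochastic matrices.

\begin{lemma}[Constant weights are worst]\label{lem:weights}
There is an absolute constant $c_2>0$ with the following property. Suppose $\|X-J_n\|\to0$. Let the weights be nonnegative, integrable, and independent of each other and of $G(X)$. Put $\widehat w=\frac1n\sum_ex_e\E w_e$. Then, for large $n$,
\[
 \E\nu(G(X))\ge\widehat w\,f(X)+c_2\sum_ex_e\,\E|w_e-\widehat w| .
\]
\end{lemma}

The second lemma describes the pairs $(X,W)$ that nearly attain the value $\gamma n+\kappa$. For a vertex set $S$, let $X_S$ be the corresponding submatrix, and let $\cut(S)$ be the sum of $x_e$ over the edges with exactly one endpoint in $S$.

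\begin{lemma}[One dominant block]\label{lem:block}
Suppose that $\WX=n$ and $\sum_v(\eta_v+(\sigma_v-1/n)\wb_v)\to0$. Then there is a set $S$ of $n'$ rows and $n'$ columns such that
\[
 n'/n\to1,\quad\cut(S)\to0,\quad\|X_S-J_{n'}\|\to0,\quad\max_v\big|\wb_v-\one\{v\in S\}\big|\to0 .
\]
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:weighted}}

Suppose the theorem fails. After scaling $W$, there is a sequence with $n\to\infty$, $\WX=n$ and $f(X,W)\le n\gamma_n$, in which $X\ne J_n$ or $W\not\equiv1$. By Theorems~\ref{thm:lower}(ii) and~\ref{thm:uniform}, Lemma~\ref{lem:block} applies. Let $S$ be the set it provides, and put $\zeta=\cut(S)$.

If $n'=n$ along a subsequence, then Lemma~\ref{lem:weights} and Theorem~\ref{thm:unweighted} give
\[
 f(X,W)\ge n\gamma_n+c\|X-J_n\|^2+c_2\sum_ex_e|w_e-1|>n\gamma_n ,
\]
a contradiction. So assume $n'<n$. Split $\WX=\Pi_S+\Pi_{S^c}+\Pi_{\cut}$ according to the position of the edges. Since $\Pi_{S^c}+\Pi_{\cut}\le\sum_{v\notin S}\wb_v=o(n)$, we have $\Pi_S=(1-o(1))n$. We bound the three contributions to $\E\nu(G)$, where $G=G(X)$.

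\paragraph{Edges inside $S$.}
Complete $X_S$ to a doubly stochastic $X'\ge X_S$. This adds total mass $\zeta/2$, so $\|X'-J_{n'}\|\to0$. Give an edge of $G(X')$ weight $w_e$ with probability $x_e/x'_e$, and weight $0$ otherwise. The optimal weight then has the law of $\nu(G[S])$, and $\widehat w=\Pi_S/n'\to1$. Lemma~\ref{lem:weights} and Theorem~\ref{thm:unweighted} give
\begin{equation}\label{eq:inS}
 \E\nu(G[S])\ge\gamma_{n'}\Pi_S+c_2\zeta/3 .
\end{equation}

\paragraph{Edges outside $S$.}
The complement has $k=n-n'=o(n)$ vertices on each side. Apply~\eqref{eq:thin} and Theorem~\ref{thm:lower}(i) in size $k$, where $\sigma_v\ge1/k$. Since $\gamma_n=\gamma+O(1/n)$, for large $n$ we get
\begin{equation}\label{eq:outS}
 \E\nu(G[S^c])\ge(\gamma+2c_1/k)\,\Pi_{S^c}\ge\gamma_n\Pi_{S^c}.
\end{equation}

\paragraph{Edges across the cut.}
Let $e=uv$ with $u\in S$ and $v\notin S$. With probability at least $(1-\zeta)x_e$, it is the only cut edge present. This event is independent of $G[S]$ and $G[S^c]$. On it, $e$ adds $(w_e-B_u-B_v)_+$ to the optimal weight, where $B_u=\nu(G[S])-\nu(G[S]-u)$ and $B_v$ is defined likewise in $G[S^c]$.

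We have $\E B_v\le\wb_v=o(1)$. By~\eqref{eq:jensen}, $\sum_p\eta_p\to0$ and Markov's inequality, with probability $1-o(1)$ every edge of $G[S]$ has weight $1+o(1)$. Also, $G[S]$ can be coupled to equal $G(X')$ with probability $1-o(1)$. By Lemma~\ref{lem:local}, $B_u=o(1)$ on an event of probability at least $\lambda-o(1)$. Restricting to that event,
\[
 \E(w_e-B_u-B_v)_+\ge(\lambda-o(1))w_e-o(1),
\]
uniformly in $e$. Since $\lambda>\gamma$, the cut edges add at least $\gamma_n\Pi_{\cut}-o(1)\zeta$ in expectation.

\medskip
Adding this to~\eqref{eq:inS} and~\eqref{eq:outS}, we find that $f(X,W)\ge n\gamma_n+(\gamma_{n'}-\gamma_n)\Pi_S$ for large $n$. By Theorem~\ref{thm:uniform}, $\gamma_{n'}>\gamma_n$. This is a contradiction.\qed

\appendix

\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$X$, $W$, $J_n$ & Edge probabilities, edge weights, uniform matrix\\
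$f$, $f^{\mathrm P}$ & Expected optimal weight in the original and Poisson models\\
$\gamma_n$, $\gamma$, $\kappa$ & $\gamma_n=f(J_n)/n=\gamma+\kappa/n+o(1/n)$\\
$\lambda$, $s$ & Probability that the root of $\cT$ is free; mean size of its class\\
$\sigma_v$, $\tau_v$ & Sum of squared probabilities at $v$; its discounted sum along the walk\\
$\wb_v$, $\eta_v$ & Mean and spread of the weights at $v$\\
$K_u$, $L_u$ & Class of $u$; class that ceases to be free when $u$ is added\\
$\omega_q$, $\rho(p,q)$ & Offer of $q$; reduction in that offer when $p$ is deleted\\
$d$, $\Lambda$, $A$, $Y_t$, $i_t$, $j_t$ & Cavity variables at a vertex and a level\\
$g$, $h$, $m$, $T$ & Test functions of Lemma~\ref{lem:test}\\
\hline
\end{tabular}
\end{center}

\section{Supplementary proofs for Section~\ref{sec:value}}\label{app:value}

\subsection{Proof of Lemma~\ref{lem:exchange}}

Take optimal matchings $M$ of $G$ and $M'$ of $G-p-q$. The component of $p$ in $M\triangle M'$ is a path starting at $p$, possibly trivial. It enters the side of $p$ only through edges of $M'$, so it avoids $q$. Exchanging along it gives a matching that misses $p$ and another that misses $q$, with the same total weight. Hence $\rho(p,q)\ge0$.

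For the second inequality we may assume that $p,p',q$ are distinct. Take optimal matchings $M$ of $G-q$ and $M'$ of $G-p-p'$. By the same reasoning, the paths starting at $p$ and $p'$ are disjoint. One of them, say that of $p$, avoids $q$. Exchanging along it gives
\[
 \nu(G-q)+\nu(G-p-p')\le\nu(G-p-q)+\nu(G-p'),
\]
which says that $\rho(p,p')\ge\rho(p,q)$.\qed

\subsection{Proof of Lemma~\ref{lem:classes}}

Use unit weights.

(a) For $u'\ne u$ on the same side,
\[
 \nu(G-u)-\nu(G-u-u')=\nu(G)-\nu(G-u')+\rho(u,u')\le1 .
\]
By symmetry, $\rho(u,u')$ can be positive only if both vertices are free. In that case it is positive exactly when $u'\in K_u$. Lemma~\ref{lem:exchange} makes this an equivalence relation, and the display gives the description of the free vertices of $G-u$.

(b) We have $\nu(G)-\nu(G-u)=\one\{u\text{ has a neighbor that is free in }G-u\}$. Let $v$ be opposite to $u$, with class $K_v$ in $G-u$. By (a), $\nu(G-v)-\nu(G-u-v)$ indicates that $u$ has such a neighbor outside $K_v$. The two indicators differ exactly when $v\in L_u$. Subtracting them gives
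\[
 \nu(G)-\nu(G-v)=\nu(G-u)-\nu(G-u-v)+\one\{v\in L_u\}.
\]

(c) By (b), a free vertex stays free when a vertex on the opposite side is deleted. So $\nu(G-u-v)=\nu(G)$ if and only if $u$ and $v$ are free, which is the first claim. In that case, a free vertex $u'\notin K_u$ on the side of $u$ is free in $G-u$, hence in $G-u-v$, hence in $G+uv$. The other side is symmetric. If the matching number does not rise, every old maximum matching remains maximum.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

Fix $M$. Explore the two components breadth first, and stop if more than $M$ vertices are found. By the path bound, the sum of $\sigma_z$ over the vertices $z$ within distance $M$ of the roots tends to $0$ in probability. When $z$ is processed, a new edge to an already discovered vertex has probability at most $M\sqrt{\sigma_z}$. The number of new neighbors is a sum of independent indicators, with mean between $1-\sigma_z-(M+3)\sqrt{\sigma_z}$ and $1$. Le Cam's inequality~\cite{LeCam} states that a sum of independent Bernoulli$(p_i)$ variables is within total variation distance $\sum p_i^2$ of the Poisson law with the same mean. Here $\sum p_i^2\le\sigma_z$. So the exploration can be coupled with that of two independent copies of $\cT$, with failure probability $o(1)$. Letting $M\to\infty$ proves the convergence.

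Call a non-root vertex of $\cT$ \emph{open} if it is free in the subtree formed by it and its descendants. By Lemma~\ref{lem:classes}(b), the root is free exactly when it has no open child. The probability $a$ of this event satisfies $a=e^{-a}$, so $a=\lambda$.

Suppose the root is free, and let $v$ be a child. Then $v$ has an open child, and $o$ is free in $\cT-v$. So $v$ meets at least two classes of $\cT-v$. Apply Lemma~\ref{lem:classes}(b) to $v$ in $\cT$ and in $\cT-o$. It shows that $K_o$ meets the subtree of $v$ only if $v$ has exactly one open child. The intersection is then the class of that child in its own subtree. Let $s^{(k)}$ be the expected number of vertices of $K_o$ at depth $2k$. Poisson thinning gives $s^{(0)}=\lambda$ and $s^{(k+1)}=\lambda e^{-\lambda}s^{(k)}$. Hence $\E|K_o|=\lambda/(1-\lambda^2)$.

Finally, suppose $\tau_v\to0$ and draw $p,p'$ independently with probabilities $x_{vp}$. They are distinct and undeleted with probability $1-o(1)$, and $\E\tau_p\le2\tau_v$. The first two moments of $\sum_px_{vp}\one\{p\text{ is free}\}$ therefore tend to $\lambda$ and $\lambda^2$.\qed

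\subsection{Proof of Lemma~\ref{lem:ui}}

Say that $u$ is a row, and let $u'\in K_u\setminus\{u\}$. Take maximum matchings $M$ missing $u$ and $M'$ missing $u'$. No maximum matching misses both, so $M\triangle M'$ contains a path
\[
 u=u_0,\ v_1,\ u_1,\ \ldots,\ v_k,\ u_k=u',\qquad v_iu_i\in M .
\]
No row $z$ outside the path has some $v_i$ as its only neighbor. Otherwise we could rematch $v_i$ to $z$, and $v_j$ to $u_{j-1}$ for $j>i$, and miss both $u$ and $u'$. Call a path with this property \emph{bare}. Initial segments of a bare path that end at a row are bare.

Fix a path with $k\le n/4$ columns, and let $V'$ be its set of columns. The $x$-mass between its rows and $V'$ is at most $k(k+1)/n+\|X-J_n\|\sqrt{k(k+1)}$. Deleted rows send mass $o(k)$ to $V'$. So for large $n$, the remaining rows send mass at least $k/2$ to $V'$. Each such row $z$ has exactly one neighbor, lying in $V'$, with probability at least $x_z(V')/3$. These events are independent of each other and of the edges of the path. By the path bound, the expected number of bare paths from $u$ with $k$ columns is at most $e^{-k/6}$.

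It follows that the expected number of vertices of $K_u$ at distance more than $2R$ from $u$ is at most
\[
 \sum_{k>R}e^{-k/6}+ne^{-\lfloor n/4\rfloor/6}.
\]
The size of the ball of radius $2R$ has second moment bounded in terms of $R$. Indeed, given one breadth-first layer, the size of the next is a sum of independent indicators whose mean is at most the size of the current layer. This proves uniform integrability. Since $\max_v\tau_v\to0$, the last assertion follows from Lemma~\ref{lem:local}.\qed

\subsection{Proof of Lemma~\ref{lem:test}}

Write $b=A-\lambda$, so that $-0.2<b\le1-\lambda<0.433$. Define
\[
 (P(b),Q(b))\triangleq\begin{cases}(0.3\,b^2,\ 0.21\,|b|^3),&b\le0,\\(0.05\,b^2,\ 0.05\,b^3),&b\ge0,\end{cases}
 \qquad g\triangleq\frac\lambda2-P,\qquad h\triangleq\frac{\lambda A}{2}-\lambda P-Q .
\]

(a) With $b'=A'-\lambda$, the difference of the two sides is $Q(b)+Q(b')-b'P(b)-bP(b')$. If $b,b'\le0$, every term is nonnegative. If $b,b'\ge0$, it equals $0.05(b-b')^2(b+b')$. If $b=-t<0$ and $b'=zt>0$, it equals $0.05\,t^3(z^3+z^2-6z+4.2)$. This is positive by the tangent-line bounds $z^3\ge3.63z-2.662$ and $z^2\ge2.4z-1.44$.

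(b) For $b=-t\le0$ we have $m'=\lambda/2-0.6(1-\lambda)t+0.63t^2$. Hence
\[
 \tfrac14<\tfrac\lambda2-\tfrac{(1-\lambda)^2}{7}\le m'\le\tfrac\lambda2,\qquad h'=m'+0.6t\ge m',\qquad m''\le0.26 .
\]
For $b\ge0$ we have $m'=\lambda/2+0.1(1-\lambda)b-0.15b^2$. Since $b\le1-\lambda$,
\[
 0.274\le g\le m'\le0.31,\qquad h'=m'-0.1b\ge0.23,\qquad m''\le0.05 .
\]
In both ranges, $m'<\frac12$ and $m'+\min\{m',h'\}\ge\frac12$. This gives $0<T\le A\min\{m',h'\}$. The derivative $T'=\frac12-m'-Am''$ is at least $\frac12-0.76\lambda>0$ in the first range and at least $0.14$ in the second. Also $m'$ is continuous, with $m'(\lambda)=\lambda/2$.

(c) Put $u=1/(A+\lambda)$ and $z=bu$, so that $\ln(A/\lambda)=2\artanh z$. With $\psi$ as in~\eqref{eq:psi},
\[
 S_1=\psi(A)-P\ln(A/\lambda)-Q,\qquad\psi(A)=(\artanh z-z)/u .
\]
We use $|z|^3/3\le\artanh|z|-|z|\le|z|^3/(3(1-z^2))$. If $b<0$, then $|z|\le0.214$ and $0.88\le u\le1.07$, so
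\[
 S_1\ge|b|^3\,(-0.35u^2+0.6u-0.21)>0 .
\]
If $b>0$, then $z\le0.277$ and $u\ge0.638$, so $\artanh z\le1.03z$ and
\[
 S_1\ge b^3\,(u^2/3-0.103u-0.05)>0 .
\]
Thus $S_1\ge0$, with equality only at $A=\lambda$.

For $A\le\lambda$ we have $h\le\lambda^2/2$ and $\Lambda T\le\Lambda A/4\le1/(4e)$. Therefore
\[
 S_0=S_1+\frac\gamma2-h-\Lambda T\ge\frac\gamma2-\frac{\lambda^2}{2}-\frac1{4e}>0.019 .
\]
For $\lambda\le A<1$ we have $T\le A(\frac12-g)$, $g\le\lambda/2$ and $1-A\ge\Lambda\sqrt A$. Therefore
\[
 S_0\ge1-A-\Lambda A-\Lambda(1-A)g\ge\Lambda(1-A)\Big(\frac{\sqrt A}{1+\sqrt A}-\frac\lambda2\Big)>0 .
\]
Thus $S_0\ge0$, with equality only at $A=1$. The continuous function $S_0+S_1$ is positive on $[1/e,1]$, and we let $c_0$ be its minimum.\qed

\subsection{Proof of Lemma~\ref{lem:moments}}

The vector $\xi=(\xi_1,\xi_2)$ is bounded and tends to $0$ in probability. Fix a row $u$, let $I_u$ indicate that it is free, and let $\xi^u$ be the value of $\xi$ in $G-u$. By Lemma~\ref{lem:classes},
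\[
 \xi^u=(\xi_1-x|K_u|,\ \xi_2+x|L_u|),\qquad A_u\triangleq\E[I_u\mid G-u]=\lambda e^{-\xi_2-x|L_u|}.
\]
For each class $K$ of columns of $G-u$,
\begin{equation}\label{eq:Lu}
 A_u\,x|K|\le\P(L_u=K\mid G-u)\le x|K| .
\end{equation}
Since $nx=1+O(1/n)$, the upper bound and Lemma~\ref{lem:ui} show that $|L_u|$ is uniformly integrable.

Let $\phi$ be continuous with $\phi(0)=0$. We have $\E[(I_u-A_u)\phi(\xi^u)]=0$. By symmetry, $I_u$ may be replaced in $\E[I_u\phi(\xi)]$ by the fraction of free rows, which is $\lambda+\xi_1+O(1/n)$. Also $A_u=\lambda e^{-\xi_2}+O(|L_u|/n)$. Consequently
\begin{equation}\label{eq:stein}
 \E\big[(\xi_1+\lambda-\lambda e^{-\xi_2})\phi(\xi)\big]=\E\big[(I_u-A_u)(\phi(\xi)-\phi(\xi^u))\big]+o(1/n).
\end{equation}

First take $\phi=\xi_1|\xi_1|$. Then $|\phi(\xi)-\phi(\xi^u)|\le x|K_u|(|\xi_1|+|\xi_1^u|)$, so the right side of~\eqref{eq:stein} is $o(1/n)$. Since $\xi_2\ge-\lambda$, convexity gives $|\lambda-\lambda e^{-\xi_2}|\le\frac{1-\lambda}{\lambda}|\xi_2|\le0.77|\xi_2|$. Hence
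\[
 \E|\xi_1|^3\le0.77\,\E[\xi_1^2|\xi_2|]+o(1/n).
\]
Add the same bound with the sides exchanged, and use $\xi_1^2|\xi_2|+\xi_2^2|\xi_1|\le|\xi_1|^3+|\xi_2|^3$. This proves the first claim.

Next take $\phi=\xi_2$. By the first claim, the left side of~\eqref{eq:stein} is $\E[\xi_1\xi_2+\lambda\xi_2^2]+o(1/n)$. Since $L_u\ne\emptyset$ forces $I_u=0$, the expectation on the right is $x\,\E[A_u|L_u|]$. By~\eqref{eq:Lu} and Lemma~\ref{lem:ui}, this is at least
\[
 x^2\,\E\Big[A_u^2\sum_K|K|^2\Big]=(\lambda^2s+o(1))/n .
\]
The case $i=1$ is symmetric.\qed

\section{Supplementary proofs for Section~\ref{sec:extremal}}\label{app:extremal}

\subsection{Proof of Lemma~\ref{lem:variance}}

For a vertex $u$ of $H$, let $I_u$ indicate that $u$ is free, and let $A_u=\E[I_u\mid H-u]$. Let $V_0$ be the pair of deleted columns, and put $I_u=A_u=\lambda$ and $K_u=\emptyset$ for $u\in V_0$. Let $\Theta$ be the maximum of $\E(D\cdot I)^2$ over both sides and all unit vectors $D$ on that side with sum $0$. It suffices to show that $\Theta\le(1-\lambda)s+o(1)$.

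Fix a side. Let $I'$ be the vector $(I_v)$ on the opposite side, and put $\overline A=\exp(-\frac1n\sum_vI'_v)$. Then $\overline A\to\lambda$ in probability. Write $\Delta_u=(x_{uv}-1/n)_v$. For $u\notin V_0$, $A_u$ is the product of $1-x_{uv}$ over the free vertices $v$ of $H-u$. Lemma~\ref{lem:classes}(b) gives
\[
 |A_u-\overline A|\le\sigma_u+x_u(V_0)+x_u(L_u)+|\Delta_u\cdot I'| .
\]
We have $\sum_u\sigma_u=1+o(1)$, $\sum_u\sigma_u^2=o(1)$ and $\sum_ux_u(V_0)^2=o(1)$. With classes taken in $H-u$, Cauchy--Schwarz and Lemma~\ref{lem:ui} give
\[
 \E\,x_u(L_u)^2\le\E\sum_Kx_u(K)^3\le\sum_vx_{uv}^2\,\E\big[|K_v|\min\{1,x_{\max}|K_v|\}\big]=o(\sigma_u).
\]
Each $\Delta_u$ has sum $0$. By the triangle inequality in $L^2$,
\begin{equation}\label{eq:Abar}
 \Big(\E\sum_u(A_u-\overline A)^2\Big)^{1/2}\le o(1)+\sqrt\Theta\,\|X-J_n\| .
\end{equation}

By Lemma~\ref{lem:classes}(a), $D\cdot I-\sum_{u'\in K_u}D_{u'}$ is determined by $H-u$. Using also $\sum_uD_u=0$,
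\[
 \E(D\cdot I)^2=\E\Big[(D\cdot I)\sum_uD_u(A_u-\overline A)\Big]+\E\sum_u(1-A_u)D_u\sum_{u'\in K_u}D_{u'} .
\]
Bound the first term by Cauchy--Schwarz and~\eqref{eq:Abar}, and the second by $|D_uD_{u'}|\le\frac12(D_u^2+D_{u'}^2)$. This gives
\[
 \Theta\le o(1)\sqrt\Theta+\Theta\,\|X-J_n\|+\max_u\E\big[(1-\min_{u'}A_{u'})|K_u|\big].
\]
The last term is bounded by Lemma~\ref{lem:ui}, so $\Theta=O(1)$. Then~\eqref{eq:Abar} shows that $\min_{u'}A_{u'}\to\lambda$ in probability. The last term is therefore $(1-\lambda)s+o(1)$, as required.\qed

\subsection{Proof of Lemma~\ref{lem:weights}}

Write $\mathcal D=\sum_ex_e\E|w_e-\widehat w|$. Choose a uniformly random matching $M_0$ of maximum cardinality, ignoring the weights. Given that $e$ is present, the chance that it is chosen depends only on its component. By Lemma~\ref{lem:local}, there is an absolute constant $\pi_0$ such that $\P(e\in M_0)=(\pi_0+o(1))x_e$, uniformly in $e$. Since $\sum_ex_e\E(w_e-\widehat w)=0$, the expected weight of $M_0$ is
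\[
 \widehat wf(X)+\sum_e\big(\P(e\in M_0)-\pi_0x_e\big)\,\E(w_e-\widehat w)\ge\widehat wf(X)-o(1)\mathcal D .
\]

In each component that is a path with two edges, switch to the heavier edge. A given path $p,v,q$ is a component with probability $(e^{-3}+o(1))x_{vp}x_{vq}\ge x_{vp}x_{vq}/21$. Put
\[
 H_v\triangleq\sum_{p\ne q}x_{vp}x_{vq}\,\E|w_{vp}-w_{vq}|,\qquad\mathcal H\triangleq\sum_vH_v .
\]
The switches gain at least $\mathcal H/84$ in expectation. It remains to show that $\mathcal D\le10\mathcal H$, since then $c_2=1/1000$ works.

Let $\widehat w_v=\sum_px_{vp}\E w_{vp}$. If $w'_{vp}$ is an independent copy of $w_{vp}$, then $\E|w_{vp}-w'_{vp}|\le2\,\E|w_{vp}-w_{vq}|$ for every $q\ne p$. Once all entries of $X$ are at most $1/3$, this and Jensen's inequality give
\[
 \sum_px_{vp}\,\E|w_{vp}-\widehat w_v|\le2H_v,\qquad\text{and hence}\qquad\sum_{e=uv}x_e|\widehat w_u-\widehat w_v|\le2\mathcal H .
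\]
The transition matrix of the walk on the $2n$ vertices has second largest eigenvalue at most $\|X-J_n\|\le1/2$. So $\cut(S)\ge|S|/4$ whenever $|S|\le n$. Let $w^*$ be a median of the numbers $\widehat w_v$. Integrating the cut bound over the level sets above and below $w^*$ gives $\sum_v|\widehat w_v-w^*|\le8\mathcal H$. Each edge has two endpoints, so $\sum_ex_e\E|w_e-w^*|\le5\mathcal H$. Replacing $w^*$ by the mean $\widehat w$ at most doubles this sum.\qed

\subsection{Proof of Lemma~\ref{lem:block}}

Define $\Phi(S)\triangleq\cut(S)+\sum_{v\in S}(\sigma_v-1/n)$ and $V_r\triangleq\{v:\wb_v>r\}$. By~\eqref{eq:jensen} and the hypothesis,
\[
 \varepsilon_n\triangleq\int_0^\infty\Phi(V_r)\dd r\to0,\qquad\int_0^\infty|V_r|\dd r=2n .
\]

Let $S$ be any nonempty set with $\Phi(S)<1$, and put $\zeta=\cut(S)$. Its numbers of rows and columns differ by at most $\zeta<1$, so both equal some $n'$. The entries of $X_S$ sum to $n'-\zeta/2$. By Cauchy--Schwarz, $\sum_{v\in S}\sigma_v\ge2-2\zeta$. Since $\zeta\le\Phi(S)$, it follows that
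\begin{equation}\label{eq:big}
 n'\ge(1-\Phi(S))\,n .
\end{equation}

Suppose two nonempty level sets $S'\subsetneq S$ both have $\Phi<1/4$. Then $\Phi(S\setminus S')<1/2$. By~\eqref{eq:big}, $|S'|>3n/2$ and $|S\setminus S'|>n$, which is impossible. So at most one nonempty level set has $\Phi<1/4$. The levels of all other nonempty level sets have total length at most $4\varepsilon_n$.

Since $\int_0^\infty|V_r|\dd r=2n$, a nonempty level set $S$ with $\Phi(S)<1/4$ exists for large $n$. It equals $V_r$ on an interval $[r_0,r_1)$ of length at least $1-4\varepsilon_n$. Therefore $\Phi(S)\to0$, and so $\zeta\to0$ and $n'/n\to1$. Outside $S$ we have $\wb_v\le r_0\le4\varepsilon_n$, and on $S$ we have $r_1\le\wb_v\le r_1+4\varepsilon_n$. Since $\sum_v\wb_v=2n$, this forces $r_1\to1$. Finally,
\[
 \|X_S-J_{n'}\|^2=\|X_S\|^2-1+\frac{\zeta}{n'}\le\frac{\Phi(S)}{2}+\frac{n'}{n}-1+\frac{\zeta}{n'}=o(1).
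\]
This completes the proof.\qed

\end{document}
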